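\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

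\begin{document}

\title[Global input-to-state stability for the cubic wave equation]{Global input-to-state stability for the cubic wave equation: geometric control is not enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defocusing cubic wave equation on the three-dimensional torus with localized damping is shown to satisfy a global exponential input-to-state stability estimate if and only if the undamped set admits a vector field with positive definite Jacobian. This is strictly stronger than the geometric control condition. The obstruction is present even without inputs: for a smooth damping satisfying the geometric control condition, there are solutions that keep almost all of their energy for an arbitrarily long time. This answers a question of Joly and Laurent on uniform stabilization in the negative.
\end{abstract}

\maketitle

\section{Introduction}

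We are concerned with global stability estimates for the damped wave equation
\begin{equation}\label{eq:wave}\tag{$\Sigma$}
\left\{
\begin{aligned}
\ddot w-\Delta w+w+a(x)\dot w+w^3&=u,\\
(w(0),\dot w(0))&=z_0,
\end{aligned}\right.
\end{equation}
on $\T^3=\R^3/2\pi\Z^3$. Here $w$ is real valued, $u$ is an external input, and the smooth coefficient $a\geq0$ may vanish on part of the torus. This is a linear system with the feedback $-w^3$, which neither produces nor dissipates the energy
\[
E=\int_{\T^3}\tfrac12\big(\dot w^2+|\nabla w|^2+w^2\big)+\tfrac14w^4\d x .
\]
We determine all $a$ for which there exist $c,\nu>0$ such that
\begin{equation}\label{eq:ISS}
E(t)^{1/2}\leq c\,\e^{-\nu t}E(0)^{1/2}+c\int_0^t\e^{-\nu(t-s)}\|u(s)\|_{\L^2}\d s
\end{equation}
holds for all $t\geq0$, all initial values and all inputs, however large.

Inequality \eqref{eq:ISS} is a global \emph{input-to-state stability (ISS)} estimate with exponential decay and linear gain. The notion goes back to Sontag \cite{Sontag}; see \cite{MiPr} for infinite-dimensional systems. For linear systems with a bounded control operator, ISS is equivalent to exponential stability \cite{JNPS}. For systems with bilinear feedback, Hosfeld, Jacob, Schwenninger and Tucsnak \cite{HJST} showed that exponential stability of the linear part gives an ISS estimate for small data. Their global estimate requires a strictly dissipative generator and a dissipation inequality for the feedback, and for their wave equation they obtain the local result only. Localized damping is not strictly dissipative. One is thus led to ask whether exponential stability of the linear part suffices for a global estimate when the feedback conserves energy.

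For $u=0$ this question has a long history. The linear part of \eqref{eq:wave} is exponentially stable exactly under the \emph{geometric control condition (GCC)}, which says that every sufficiently long geodesic meets $\{a>0\}$; see \cite{RT,BLR}. Zuazua \cite{Zuazua} proved exponential decay for semilinear equations, with constants independent of the data, under geometric conditions of multiplier type. These are more restrictive than the GCC \cite{Miller}. They are also the basis of the ISS-type estimates for nonlinearly damped waves in \cite{KMC}. Following Dehman, Lebeau and Zuazua \cite{DLZ}, Joly and Laurent \cite{JL} proved that the GCC alone gives exponential decay on every bounded set of initial values; see also \cite{LL}. In the remarks after their main theorems they state as an open problem whether the constants can be chosen independently of the energy.

We prove two results. First, \eqref{eq:ISS} holds if and only if there is a vector field whose Jacobian is positive definite on $\{a=0\}$ (Theorem~\ref{thm:main}). So the multiplier condition, which is only sufficient for the linear equation, is necessary for the nonlinear one. Second, the problem of Joly and Laurent has a negative answer. There is a smooth $a$, vanishing only on three line segments and satisfying the GCC, such that the solutions with $u=0$ satisfy
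\[
\sup_{z_0\neq0}\frac{E(T)}{E(0)}=1\qquad\text{for every }T>0
\]
(Theorems~\ref{thm:free} and~\ref{thm:example}).

The reason is that waves of large energy collide. A collision conserves energy and momentum but changes directions. Energy can therefore be trapped on a balanced network of segments that contains no complete geodesic. To organize the collisions we use a rapidly oscillating potential, which switches on the desired four-wave resonances and averages out the others. The potential is in turn produced by the term $w^3$ from additional waves of much lower frequency, which carry almost no energy.

Several tools are borrowed. The resonant amplitude equations and the lifting to fast variables belong to weakly nonlinear geometric optics \cite{JMR}. Finite resonant sets were designed to transfer energy in \cite{CKSTT}, and counting collision invariants is a theme of discrete kinetic theory \cite{BC}. Restoring a resonance by periodic modulation is known in optics as quasi-phase matching \cite{ABDP}. We also use Nash's decomposition into rank-one matrices \cite{Nash}, the monotonicity argument for stationary varifolds \cite{AA}, and Gevrey norms with a time-dependent radius \cite{FT}.

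Section~\ref{sec:ISS} contains the main theorems and the sufficiency of the geometric condition. The trapped waves are constructed in Section~\ref{sec:waves}, which gives necessity. In Section~\ref{sec:free} the input is removed, and Section~\ref{sec:examples} contains examples.

\subsection*{Notation}
Tori and spheres carry their normalized measures, and $\|\cdot\|_\infty$ is the supremum norm. For $x\in\T^3$ we write $x=(x',x_3)$ with $x'\in\T^2$ and $x_3\in[-\pi,\pi]$. Fourier coefficients are marked by a hat. The constant $C$ may change from line to line.

\section{Global input-to-state stability for the cubic wave equation}\label{sec:ISS}

Throughout, $a\in C^\infty(\T^3)$ is nonnegative, $Z=\{a=0\}$, and the state space is $X=\H^1(\T^3)\times\L^2(\T^3)$. The map $w\mapsto w^3$ from $\H^1$ to $\L^2$ is Lipschitz on bounded sets, and
\begin{equation}\label{eq:energy}
\dot E=-\int a\dot w^2+\int u\dot w,\qquad E(t)^{1/2}\leq E(0)^{1/2}+\|u\|_{\L^1(0,t;\L^2)} .
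\end{equation}
Hence \eqref{eq:wave} has a unique mild solution $z=(w,\dot w)\in C([0,\infty);X)$ for all $z_0\in X$ and $u\in\L^1_{\rm loc}(0,\infty;\L^2)$. It is smooth if the data are smooth.

\begin{definition}
Let $q\in[1,\infty]$. System \eqref{eq:wave} is \emph{exponentially $\L^q$-ISS} if there exist $c,\nu>0$ such that all solutions satisfy, for every $t\geq0$,
\[
E(t)^{1/2}\leq c\,\e^{-\nu t}E(0)^{1/2}+c\,\|u\|_{\L^q(0,t;\L^2)} .
\]
\end{definition}

\begin{definition}
An \emph{escape field} for a compact subset of $\T^d$ is a map $Y\in C^\infty(\T^d;\R^d)$ such that $\langle\nabla Y(x)\xi,\xi\rangle>0$ for all $x$ in the set and all $\xi\in\R^d\setminus\{0\}$.
\end{definition}

This is the vector field condition of the multiplier method; see \cite{Yao,Miller}.

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The set $Z$ admits an escape field.
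\item There exist $c,\nu>0$ such that all solutions of \eqref{eq:wave} satisfy \eqref{eq:ISS}.
\item System \eqref{eq:wave} is exponentially $\L^q$-ISS for every $q\in[1,\infty]$.
\item System \eqref{eq:wave} is exponentially $\L^q$-ISS for some $q\in[1,\infty]$.
\end{enumerate}
\end{theorem}

For the result without inputs we require the Gevrey condition
\begin{equation}\label{eq:gevrey}
\sum_{\zeta\in\Z^3}|\hat a(\zeta)|\,\e^{|\zeta|^\gamma}<\infty\quad\text{for some }\gamma\in(\tfrac12,1).
\end{equation}
It puts no restriction on the closed set $Z$, as one sees by summing Gevrey bump functions with small positive coefficients.

\begin{theorem}\label{thm:free}
Suppose that \eqref{eq:gevrey} holds and that $\{x'\in\T^2\mid a(x',0)=0\}$ admits no escape field on $\T^2$. Then for all $T>0$ and $\varepsilon\in(0,1)$ there is a smooth solution of \eqref{eq:wave} with $u=0$ and $E(T)>(1-\varepsilon)E(0)$.
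\end{theorem}

We use the GCC in the following form: for some $\alpha>0$, all geodesic segments of some fixed length meet $\{a>\alpha\}$. By compactness, it holds if and only if $Z$ contains no complete geodesic. Under the GCC, \cite[Theorem~1.1]{JL} states that for every $E_0>0$ there exist $c_0,\nu_0>0$ such that
\begin{equation}\label{eq:JL}
E(t)\leq c_0\,\e^{-\nu_0t}E(0)\quad\text{for all }t\geq0,\text{ whenever }u=0\text{ and }E(0)\leq E_0 .
\end{equation}

In Theorem~\ref{thm:main}, (ii) implies (iii) by H\"older's inequality, and (iii) implies (iv). That (iv) implies (i) is shown in Section~\ref{sec:waves}. The remaining implication combines the multiplier argument of \cite{Zuazua} with \eqref{eq:JL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Rightarrow$(ii)]
Scale $Y$ so that $\nabla Y\geq4$ on $Z$ as a quadratic form. For a large constant $\beta$ we have $\nabla Y+\beta a\geq2$ and $\frac14\Div Y+\beta a\geq2$ on $\T^3$. Set
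\[
\phi=\tfrac12\Div Y-1+\beta a,\qquad m=Y\cdot\nabla w+\phi w,\qquad I=\int\dot w\,m .
\]
Then $|I|\leq CE$. By density it suffices to consider smooth solutions, and integration by parts gives
\begin{align*}
\dot I=\int&(\beta a-1)\dot w^2-\langle\nabla Y\nabla w,\nabla w\rangle+(1-\beta a)|\nabla w|^2\\
&-(\tfrac14\Div Y-1+\beta a)w^4+(\tfrac12\Delta\phi+1-\beta a)w^2+(u-a\dot w)m\d x .
\end{align*}
Since $\int w^2\leq2E^{1/2}$ and $\|m\|_{\L^2}\leq CE^{1/2}$, Young's inequality yields
\[
\dot I\leq-E+C\int a\dot w^2+C\|u\|_{\L^2}E^{1/2}+C .
\]
For small $\delta>0$ the function $E_\delta=E+\delta I$ lies between $E/2$ and $2E$, and by \eqref{eq:energy} it satisfies $\dot E_\delta\leq-\frac\delta2E_\delta+C\|u\|_{\L^2}E_\delta^{1/2}+C$. Applying Gronwall's inequality to $(E_\delta+1)^{1/2}$, we obtain
\begin{equation}\label{eq:large}
E(t)^{1/2}\leq C_1\big(\e^{-\delta t/4}E(0)^{1/2}+\|u\|_{\L^1(0,t;\L^2)}+1\big).
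\end{equation}
We claim that for large $\tau$ there is $C_\tau$ with
\begin{equation}\label{eq:step}
E(\tau)^{1/2}\leq\tfrac12E(0)^{1/2}+C_\tau\|u\|_{\L^1(0,\tau;\L^2)} .
\end{equation}
If $E(0)^{1/2}+\|u\|_{\L^1(0,\tau;\L^2)}\geq4C_1$, this follows from \eqref{eq:large}. Otherwise, let $z^0$ be the solution with the same initial value and zero input. Both $z$ and $z^0$ have energy at most $16C_1^2$ on $[0,\tau]$. On this set $E^{1/2}$ is comparable to the norm of $X$, and $\|z(\tau)-z^0(\tau)\|_X\leq C_\tau\|u\|_{\L^1(0,\tau;\L^2)}$ by Gronwall's inequality. The GCC holds, because along a complete geodesic in $Z$ with direction $v$ the bounded function $Y\cdot v$ would grow at least linearly. So \eqref{eq:JL} applies to $z^0$ and gives \eqref{eq:step}. Iterating \eqref{eq:step} and using \eqref{eq:energy} between the multiples of $\tau$ proves \eqref{eq:ISS}.
\end{proof}

\section{Resonant waves that avoid the damping}\label{sec:waves}

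In this section $T>0$ is fixed, $d\in\{2,3\}$, and $a$ is a smooth nonnegative function on $\T^d$. The case $d=2$ is needed for Theorem~\ref{thm:free}.

A \emph{null vector} is a vector $k=(\omega,\xi)\in\R\times\R^d$ with $|\omega|=|\xi|\neq0$. We write $v=\xi/\omega$ and $D_k=\partial_t+v\cdot\nabla$. A \emph{profile} is a countable family $A=(A_k)$ of functions on $[0,T]\times\T^d$, indexed by null vectors, such that $A_{-k}=\overline{A_k}$ and $\sum_k\|A_k\|_{C^m}<\infty$ for every $m$. It is \emph{finite} if only finitely many $A_k$ are nonzero. For $k\in\R^{1+d}$ let
\[
N_k[A]=\sum_{k_1+k_2+k_3=k}A_{k_1}A_{k_2}A_{k_3},
\]
the sum being over ordered triples. For a real potential $V$ and a null vector $k$ we define the residual
\[
\cR_k[A,V]=2\iu\omega\big(D_k+\tfrac a2\big)A_k-VA_k-N_k[A].
\]
The energy of a profile is $\cH(A(t))=\sum_k\omega^2\|A_k(t)\|_{\L^2}^2$, and $\cH_S$ denotes the same sum restricted to $k\in S$. These objects describe waves of the form $\Lambda^{1/2}\sum_kA_k\e^{\iu\Lambda(\xi\cdot x-\omega t)}$ as $\Lambda\to\infty$; see \eqref{eq:WKB} below.

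\subsection{A trapped energy--momentum tensor}

\begin{assumption}\label{ass}
There is a compact set $Z_0\subseteq\T^d$ without escape field such that $a\leq C\operatorname{dist}(\cdot,Z_0)^d$.
\end{assumption}

Let $\mathcal C$ be the closed convex cone generated by the matrices $k\otimes k$, where $k$ is a null vector. Interiors are taken in its linear span, and $\partial_0=\partial_t$.

\begin{lemma}\label{lem:tensor}
Let Assumption~\ref{ass} hold and let $\varepsilon\in(0,1)$. There is a smooth map $P\colon[0,T]\times\T^d\to\operatorname{int}\mathcal C$ such that
\begin{equation}\label{eq:conservation}
\sum_{i=0}^d\partial_iP^{ij}+aP^{0j}=0\quad(0\leq j\leq d),\qquad\int P^{00}(T)>(1-\varepsilon)\int P^{00}(0).
\end{equation}
\end{lemma}

\begin{proof}
In the space of continuous symmetric $d\times d$ matrix fields on $Z_0$, the symmetrized Jacobians of smooth vector fields form a subspace that misses the open cone of positive definite fields. By the Hahn--Banach theorem there is a positive semidefinite matrix-valued measure $R$ on $Z_0$ with $\tr R(Z_0)=1$ and $\int\nabla Y:\mathrm dR=0$ for all smooth $Y$.

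Take coordinates centred at an arbitrary point and test with $Y=\chi(x)\,x\,(|x|^2+\delta^2)^{-1/2}$, where $0<\delta<1$, $\chi=1$ for $|x|\leq1$ and $\chi=0$ for $|x|\geq2$. For $|x|\leq1$ we have $\nabla Y\geq\delta^2(|x|^2+\delta^2)^{-3/2}$, and elsewhere $\nabla Y$ is bounded uniformly in $\delta$. Hence $\tr R$ gives mass at most $C\delta$ to every ball of radius $\delta$. The mollification $R_\delta$ of $R$ at scale $\delta$ is smooth, positive semidefinite and divergence free, with $\int\tr R_\delta=1$ and $\tr R_\delta\leq C\delta^{1-d}$. By Assumption~\ref{ass}, $a\tr R_\delta\leq C\delta$.

For unit vectors $v$ let $f(t,x,v)$ solve
\[
(\partial_t+v\cdot\nabla+a)f=-a\tr R_\delta,\qquad f(0)=\varepsilon .
\]
If $\delta$ is small, then $f>0$ on $[0,T]$. Put
\[
P=\begin{pmatrix}\tr R_\delta&0\\0&R_\delta\end{pmatrix}+\int_{|v|=1}(1,v)\otimes(1,v)\,f\d v .
\]
The first summand belongs to $\mathcal C$: diagonalize $R_\delta$ and use the vectors $(1,\pm v)$ for its unit eigenvectors $v$. The second is interior, since every nonzero functional on the span of $\mathcal C$ that is nonnegative on $\mathcal C$ is positive on it. The equations in \eqref{eq:conservation} follow from $\Div R_\delta=0$ and the equation for $f$. Finally, $\int P^{00}(0)=1+\varepsilon$ and $\int P^{00}(T)>1$.
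\end{proof}

\subsection{A finite set of wave vectors}

Let
\begin{align*}
\cL&=\{(\omega,\xi)\in\Z^{1+d}\mid\xi_1\equiv\omega\bmod4,\ \xi_2,\dots,\xi_d\text{ even}\},\\
\cN&=\{k\in\cL\mid k\text{ is a null vector and }\omega\text{ is odd}\}.
\end{align*}
A null vector that is a sum of three elements of $\cN$ belongs to $\cN$. The congruence modulo $4$ prevents two elements of $\cN$ from having opposite velocities $v$. Hence an element of $\cN$ is determined by its spatial part, and elements with parallel spatial parts are parallel. For families indexed by $\cN$ we set $\|A\|=\sup_t\sum_k\|A_k(t)\|_\infty$.

A \emph{quartet} is a multiset $Q$ of four elements of $\cN$ with sum zero, no two of which are opposite. We write $\#_Q(k)$ for the multiplicity of $k$ in $Q$.

\begin{lemma}\label{lem:modes}
For $P$ as in Lemma~\ref{lem:tensor} there is a finite set $S=-S\subset\cN$ with the following properties.
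\begin{enumerate}[label=(\alph*)]
\item $P=\sum_{k\in S}\rho_k\,k\otimes k$ with smooth functions $\rho_k=\rho_{-k}>0$.
\item There are smooth real functions $\beta_Q=-\beta_{-Q}$, indexed by the quartets $Q$ with all entries in $S$, such that
\[
\omega(D_k+a)\rho_k=\sum_Q\#_Q(-k)\,\beta_Q,\qquad k\in S .
\]
\item Let $F\supseteq S$ be the set of null vectors in $S+S+S$, and let $\cQ$ be the set of quartets with at least three entries in $S$. There is $\kappa\in\Q^d$ such that $1/(2\kappa\cdot\xi)$ is a well-defined integer for every $k\in F$ and the integers
\[
\lambda_Q=-\sum_{k\in Q}\frac1{2\kappa\cdot\xi},\qquad Q\in\cQ,
\]
are nonzero and pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $\ell\geq3$ and $j\in\Z^{d-1}$ put
\[
p_j=(\ell^2+4|j|^2,\ \ell^2-4|j|^2,\ 4\ell j)\in\cN,\qquad S=\{\pm p_j,\pm3p_j\mid|j|_\infty\leq\ell^2\}.
\]
The velocity of $p_j$ is the inverse stereographic projection of $2j/\ell$. Thus the $p_j$ are pairwise non-parallel, and the velocities in $S$ become dense in the sphere as $\ell\to\infty$.

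(a) For large $\ell$ the range of $P$ lies in the interior of the cone generated by $k\otimes k$, $k\in S$. Otherwise a limit of normalized separating functionals would be nonnegative on $\mathcal C$ and nonpositive at a point of the compact range of $P$. An interior point is a combination of all generators with positive coefficients, and these coefficients extend affinely to a neighbourhood. A partition of unity and symmetrization give (a).

(b) The function $s_k=\omega(D_k+a)\rho_k$ is odd in $k$, and \eqref{eq:conservation} says that $\sum_ks_kk=0$. We show that every odd function on $S$ with this property is a linear combination of the functions $\#_Q(-\,\cdot)-\#_Q$. Choosing the coefficients linearly in $s$ and odd in $Q$ then gives (b).

By duality it suffices to show that an odd function $h\colon S\to\R$ whose sum over each quartet in $S$ vanishes is the restriction of a linear function. The quartets $\{p_j,p_j,p_j,-3p_j\}$ give $h(3p_j)=3h(p_j)$. For a coordinate vector $e$, the quartets
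\[
\{p_j,-3p_{j+e},3p_{j+2e},-p_{j+3e}\}
\]
then show that $j\mapsto h(p_j)$ is a polynomial of degree at most two in each coordinate. If $d=3$, the quartets
\[
\{p_j,-p_{j+e_1},-p_{j+e_2},p_{j+e_1+e_2}\},\qquad\{p_{j+e_1},p_{j-e_1},-p_{j+e_2},-p_{j-e_2}\}
\]
show that it has no mixed terms and that $j_1^2$ and $j_2^2$ have the same coefficient. So $h(p_j)$ is a combination of $1$, the coordinates of $j$, and $|j|^2$. Each of these is a linear function of $p_j$.

(c) Suppose that two entries of a quartet are parallel. Their sum is a null vector, and so is the sum of the other two. This forces all four entries to be parallel. Hence the entries are either pairwise non-parallel or all parallel. In the second case, $Q\in\cQ$ is $\pm p_j$ times one of
\[
\{1,1,1,-3\},\ \{1,1,3,-5\},\ \{1,3,3,-7\},\ \{3,3,3,-9\},\ \{1,-3,-3,5\}.
\]
The sums of the reciprocals are $\frac83,\frac{32}{15},\frac{32}{21},\frac89,\frac8{15}$, which are positive and distinct. The rational functions $\kappa\mapsto1/(\kappa\cdot\xi)$ with pairwise non-parallel $\xi$ are linearly independent, since they have different poles. It follows that the $\lambda_Q$ are nonzero and pairwise distinct as rational functions of $\kappa$. Take a generic $\kappa\in\Q^d$ and divide it by a suitable integer.
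\end{proof}

\subsection{Selecting the resonances by a potential}

The next proposition is the main step. It contains a parameter $y\in[-\pi,\pi]$, which will be a rescaled third space variable in Section~\ref{sec:free}. All functions depend smoothly on $y$, and all estimates are uniform in $y$.

\begin{proposition}\label{prop:control}
Let Assumption~\ref{ass} hold and let $\varepsilon\in(0,1)$. There are a finite set $S\subset\cN$, a vector $\kappa\in\Q^d\setminus\{0\}$ and a profile $B$ indexed by $S$, vanishing for $|y|\geq2$, such that
\begin{equation}\label{eq:Benergy}
\int\cH(B(T))\d y>(1-\varepsilon)\int\cH(B(0))\d y
\end{equation}
and the following holds. For every $\eta>0$ there is a real-valued finite sum
\begin{equation}\label{eq:W}
W(t,x,y,\sigma)=1+\sum_{m\neq0,\,n}W_{mn}(t,x)\,\e^{\iu(m\sigma+ny)},\qquad\sum\|W_{mn}\|_\infty\leq\tfrac12,
\end{equation}
with smooth coefficients and this property. Let $W_1(t,x,y,\sigma)$ be any smooth real function that is $2\pi$-periodic in $\sigma$ with mean zero. Then for all large $M$ with $M\kappa\in\Z^d$ there is a profile $A^M$, indexed by a fixed finite subset of $\cN$ and vanishing for $|y|\geq2$, such that
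\[
|A^M_k|=|B_k|+O(M^{-1}),\qquad\big\|\cR\big[A^M,(MW+W_1)|_{\sigma=M\kappa\cdot x}\big]\big\|\leq\eta .
\]
\end{proposition}

\begin{proof}
We use the objects of Lemmas~\ref{lem:tensor} and~\ref{lem:modes}.

\emph{Step 1: the amplitudes.} Let $\rho^0_k>0$ solve $(D_k+a)\rho_k^0=0$ with $\rho_k^0(0)=\rho_k(0)$. Choose smooth cutoffs $\chi_1(y),\chi_2(y)\in[0,1]$, supported in $|y|\leq1+\delta<2$, with $\chi_1=1$ on $[-1,1]$ and $\chi_2=1$ on the support of $\chi_1$. With constants $\Gamma,K\geq1$ to be chosen, put
\[
\tilde\rho_k=\chi_1\rho_k+(1-\chi_1)\rho_k^0,\qquad B_k=K\chi_2\,\tilde\rho_k^{1/2}\,\e^{\iu K^2\vartheta_k},\qquad k\in S,
\]
where the real phases $\vartheta_k=-\vartheta_{-k}$ solve
\[
-2\omega D_k\vartheta_k=3\chi_2^2\Big(\sum_{k'\in S}\tilde\rho_{k'}-\tilde\rho_k\Big),\qquad\vartheta_k(0)=\frac{\Gamma y^2}{\kappa\cdot\xi}.
\]
For $|y|\leq1$ we have $\cH(B(t))=K^2\int P^{00}(t)$. So we can fix $\delta$ such that \eqref{eq:Benergy} holds for all $\Gamma$ and $K$. By Lemma~\ref{lem:modes}(b),
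\begin{equation}\label{eq:B}
2\iu\omega\big(D_k+\tfrac a2\big)B_k=3\Big(\sum_{k'}|B_{k'}|^2-|B_k|^2\Big)B_k+\frac{\iu\chi_1B_k}{\tilde\rho_k}\sum_Q\#_Q(-k)\beta_Q .
\end{equation}

\emph{Step 2: the coupling coefficients.} Let $o_Q$ be the number of orderings of $Q$. If all entries of $Q$ lie in $S$, define
\[
c_Q=\frac{4\iu\chi_1\beta_Q}{o_QK^2}\prod_{k\in Q}\tilde\rho_k^{-1/2}\e^{-\iu K^2\vartheta_k},
\]
and set $c_Q=0$ for the other $Q\in\cQ$. Then $c_{-Q}=\overline{c_Q}$. We claim that for all $k\in\cN$
\begin{equation}\label{eq:averaged}
2\iu\omega\big(D_k+\tfrac a2\big)B_k=\sum_{k_1+k_2+k_3=k}c_Q\,B_{k_1}B_{k_2}B_{k_3},\qquad Q=\{k_1,k_2,k_3,-k\}.
\end{equation}
Here $k_1,k_2,k_3\in S$, and we put $c_Q=1$ and $\lambda_Q=0$ if $Q$ contains an opposite pair.

For $k\notin S$ both sides vanish. Let $k\in S$. The triples for which $Q$ contains an opposite pair are the arrangements of $(k,k',-k')$, and they give the first term on the right of \eqref{eq:B}. A quartet $Q$ arises from $o_Q\#_Q(-k)/4$ triples, and $c_Q\prod_{k'\in Q}B_{k'}=4\iu K^2\chi_1\beta_Q/o_Q$. Since $B_kB_{-k}=K^2\tilde\rho_k$ on the support of $\chi_1$, the quartets give the second term of \eqref{eq:B}. This proves \eqref{eq:averaged}.

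We next estimate the Fourier coefficients of $c_Q$ in $y$, for $Q\in\cQ$. If $c_Q\neq0$, then $\sum_{k\in Q}\vartheta_k$ equals $-2\Gamma\lambda_Qy^2$ plus a function independent of $\Gamma$ and $K$. Fix $\Gamma$ so that the second $y$-derivative of each of these sums has modulus at least one. Van der Corput's lemma \cite[Chapter~VIII, \S1.2]{Stein} states that
\[
\Big|\int\psi\,\e^{\iu\lambda\phi}\d y\Big|\leq C\lambda^{-1/2}\big(\|\psi\|_\infty+\|\psi'\|_{\L^1}\big)\qquad\text{if }|\phi''|\geq1 .
\]
It gives $|\hat c_Q(n)|\leq CK^{-3}$. Two integrations by parts give $|\hat c_Q(n)|\leq CK^2n^{-2}$. Splitting the sum at $|n|=K^{5/2}$, we obtain
\begin{equation}\label{eq:small}
\sum_n\|\hat c_Q(n)\|_\infty\leq CK^{-1/2},\qquad Q\in\cQ .
\end{equation}

\emph{Step 3: the potential.} For large $K$ and fixed $(t,x,y)$, the real function
\[
\varphi(s)=s+\sum_{Q\in\cQ}\iu\lambda_Q^{-1}c_Q\,\e^{-\iu\lambda_Qs}
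\]
has the positive derivative $1+\sum_{Q\in\cQ}c_Q\e^{-\iu\lambda_Qs}$. Its inverse has the form $\sigma\mapsto\sigma+h(t,x,y,\sigma)$, where $h$ is smooth and $2\pi$-periodic in $y$ and $\sigma$. Substituting $\sigma=\varphi(s)$ and using Lemma~\ref{lem:modes}(c), we find
\begin{equation}\label{eq:means}
\int_\T h\d\sigma=0,\qquad\int_\T\e^{\iu\lambda_Q(\sigma+h)}\d\sigma=c_Q .
\end{equation}
Moreover, $h$ is the unique real solution of $h=-\sum_{Q\in\cQ}\iu\lambda_Q^{-1}c_Q\e^{-\iu\lambda_Q\sigma}\e^{-\iu\lambda_Qh}$. Consider the Banach algebra of series $\sum h_{mn}(t,x)\e^{\iu(m\sigma+ny)}$ with norm $\sum(1+|m|)\|h_{mn}\|_\infty$. By \eqref{eq:small} we can fix $K$ so large that the right-hand side of this equation is a contraction of the set of real elements of norm at most $\frac12$. Hence $h$ has norm at most $\frac12$. The profile $B$ is now fixed.

Let $\tilde h$ be a real partial sum of the series of $h$, and set $g=\sigma+\tilde h$ and $W=\partial_\sigma g$. Then \eqref{eq:W} holds, and $\tilde h$ has mean zero in $\sigma$. The mean of $\e^{\iu\lambda_Qg}$ is uniformly as close to $c_Q$ as we wish.

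\emph{Step 4: averaging.} For $k\in F$ we set
\[
A_k^M=\Big(B_k+\frac1MB_k^1(t,x,y,\sigma)\Big)\exp\Big(\frac{-\iu g}{2\kappa\cdot\xi}\Big)\Big|_{\sigma=M\kappa\cdot x},
\]
with $B^1_k$ periodic in $\sigma$. This is a function on $\T^d$ by Lemma~\ref{lem:modes}(c). In the residual, the term of order $M$ that comes from differentiating the exponential cancels $MWA_k^M$. After division by the exponential, the residual at $k\in F$ is $2\iu(\kappa\cdot\xi)\partial_\sigma B_k^1+G_k+O(M^{-1})$, where
\[
G_k=2\iu\omega\big(D_k+\tfrac a2\big)B_k+\Big(\frac{D_k\tilde h}{\kappa\cdot v}-W_1\Big)B_k-\sum_{k_1+k_2+k_3=k}\e^{\iu\lambda_Qg}B_{k_1}B_{k_2}B_{k_3}
\]
and $D_k$ acts at fixed $\sigma$. The middle term has mean zero in $\sigma$. By \eqref{eq:averaged} and \eqref{eq:means} we can therefore choose $\tilde h$, independently of $W_1$, such that the means $\langle G_k\rangle$ satisfy $\sum_k\|\langle G_k\rangle\|_\infty\leq\eta/2$. Let $B_k^1$ be the periodic solution with mean zero of
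\[
2\iu(\kappa\cdot\xi)\partial_\sigma B_k^1=\langle G_k\rangle-G_k .
\]
Then $B^1_{-k}=\overline{B^1_k}$, and $B_k^1=0$ for $|y|\geq2$. The finitely many nonzero residuals with $k\notin F$ are $O(M^{-1})$. This proves the proposition.
\end{proof}

\subsection{Producing the potential by waves of low frequency}

From now on we work on $\T^3$. We regard the set $\cN$ for $d=2$ as a subset of that for $d=3$ by setting $\xi_3=0$.

We first describe how to add wave vectors while keeping control of the resonances. Given an integer $J_0$, choose distinct primes $\pi_\alpha\equiv1\bmod4$ for $1\leq\alpha\leq J_0$, and write $\pi_\alpha=m_\alpha^2+n_\alpha^2$. Take $\zeta^\alpha\in\Z^3$ congruent to $(m_\alpha,n_\alpha,0)$ modulo $\pi_\alpha^2$, and to $(1,0,0)$ modulo $2$ and modulo the other chosen primes. For an odd integer $L\geq1$ put
\[
k^\alpha=(\omega^\alpha,\xi^\alpha)=L^{-1}(|\zeta^\alpha|,\zeta^\alpha).
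\]
By the Chinese remainder theorem, for large $L$ the $k^\alpha$ can be chosen arbitrarily close to any given null vectors with positive frequencies. The numbers $1,|\zeta^1|^2,\dots,|\zeta^{J_0}|^2$ have distinct squarefree parts. Let $\cK_0=\cN$, let $\cK_\alpha$ be the set of null vectors of the form $mk^\alpha+(0,\xi)$ with $m$ odd and $(0,\xi)\in\cL$, and let $\cK$ be the union of these disjoint \emph{sectors}. The spatial part of an element of $\cK$, or of a sum of three such elements, lies in
\[
\Xi=\{\zeta/L\mid\zeta\in\Z^3,\ \zeta_1+\zeta_2+\zeta_3\text{ odd}\}.
\]
In particular it is nonzero. The sectors have the following property.

\begin{itemize}
\item[$(*)$] If $k_1,k_2,k_3\in\cK$ and $k=k_1+k_2+k_3$ is a null vector, then $k\in\cK$. Either all four vectors lie in one sector, or one summand lies in the sector of $k$ and the other two lie in a common sector and have opposite frequencies.
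\end{itemize}

Indeed, the frequency of $k$ is $r_0+\sum_\alpha r_\alpha\omega^\alpha$, where the integer $r_\alpha$ is odd if an odd number of summands lie in $\cK_\alpha$. Its square $|\xi|^2$ is rational. Square roots of distinct squarefree positive integers are linearly independent over $\Q$, so only one $r_\alpha$ is nonzero. This gives $(*)$, because two elements of a sector with opposite frequencies have a sum $(0,\xi')\in\cL$.

We extend our norm to families indexed by $\cK$ by
\[
\|A(t)\|^2=\sum_{\alpha=0}^{J_0}\Big(\sum_{k\in\cK_\alpha}\|A_k(t)\|_\infty\Big)^2,\qquad\|A\|=\sup_t\|A(t)\| .
\]
By $(*)$ and the Cauchy--Schwarz inequality, the trilinear map that defines $(N_k)_{k\in\cK}$ has norm at most $3$, whatever the number of sectors.

\begin{lemma}\label{lem:pump}
Let $A$ be a profile indexed by $\cN$. Let $b_1,\dots,b_r$ be smooth real functions on $[0,T]\times\T^3$, let $v^1,\dots,v^r$ be unit vectors, and set $V=\sum_lb_l^2$. For all $\mu\in(0,\frac14)$ and $\eta>0$ there are a set $\cK$ as above, with $|\omega|\geq\mu/2$ on $\cK$, and a profile $A'$, obtained from $A$ by adding amplitudes at the vectors $\pm k^\alpha$, such that
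\begin{gather*}
\|A'\|^2\leq\|A\|^2+\sum_l\|b_l\|_\infty^2,\\
\|\cR[A',0]\|\leq\|\cR[A,V]\|+2\mu\sum_l\big\|\big(\partial_t+v^l\cdot\nabla+\tfrac a2\big)b_l\big\|_\infty+\eta .
\end{gather*}
At each time the added amplitudes contribute at most $\mu^2\|V\|_\infty$ to $\cH$.
\end{lemma}

\begin{proof}
Let $\psi_l$ solve
\[
-2\mu(\partial_t+v^l\cdot\nabla)\psi_l=V+3\sum_{k\in\cN}|A_k|^2,\qquad\psi_l(0)=0 .
\]
Take $J_0=rJ$ and assign $J$ indices $\alpha$ to each $l$. For these choose $k^\alpha$ close to $\mu(1,v^l)$ and put
\[
A'_{k^\alpha}=\overline{A'_{-k^\alpha}}=(6J)^{-1/2}b_l\,\e^{\iu\psi_l}.
\]
Then $6\sum_\alpha|A'_{k^\alpha}|^2=V$, and the bounds for $\|A'\|$ and $\cH$ follow. By $(*)$ we have $\cR_k[A',0]=\cR_k[A,V]$ for $k\in\cN$.

If $k^\alpha+(0,\xi)$ is a null vector with $\xi\in\Z^3$, then $|\xi|\leq2\omega^\alpha<1$, so $\xi=0$. Hence the only nonzero cubic terms in $\cK_\alpha$ are
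\[
N_{k^\alpha}[A']=\Big(V+3\sum_{k\in\cN}|A_k|^2-3|A'_{k^\alpha}|^2\Big)A'_{k^\alpha},\qquad N_{3k^\alpha}[A']=(A'_{k^\alpha})^3,
\]
and their conjugates. Thus $\cR_{3k^\alpha}[A',0]=O(J^{-3/2})$ and
\[
\cR_{k^\alpha}[A',0]=(6J)^{-1/2}\Big(2\iu\mu\,\e^{\iu\psi_l}\big(\partial_t+v^l\cdot\nabla+\tfrac a2\big)b_l+O\big(|k^\alpha-\mu(1,v^l)|+J^{-1}\big)\Big),
\]
with constants independent of $J$ and $L$. Sum the squares over the sectors, and choose first $J$ and then $L$ large.
\end{proof}

\subsection{Necessity of an escape field}

Let $A$ be a finite profile indexed by $\cK$, let $\Lambda$ be a large multiple of $L$, and write $e_k=\e^{\iu\Lambda(\xi\cdot x-\omega t)}$. Define the real function
\begin{equation}\label{eq:WKB}
w^\Lambda=\Lambda^{1/2}\Big(\sum_{k\in\cK}A_ke_k-\frac1\Lambda\sum_{k:\,|\omega|\neq|\xi|}\frac{N_k[A]}{|\xi|^2-\omega^2}\,e_k\Big).
\end{equation}
Both sums are finite, and the second removes the non-resonant cubic terms. Substitution shows that $w^\Lambda$ solves \eqref{eq:wave} on $[0,T]$ with the input
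\begin{equation}\label{eq:input}
u^\Lambda=-\Lambda^{3/2}\sum_{k\in\cK}\cR_k[A,0]\,e_k+O(\Lambda^{1/2}).
\end{equation}
Terms with different $\xi$ are asymptotically orthogonal in $\L^2$, uniformly in $t$. Each $\xi$ belongs to only two null vectors $(\pm\omega,\xi)$, and their cross terms in $\dot w^2$ and $|\nabla w|^2$ cancel to leading order. The quartic part of the energy is $O(\Lambda^2)$. Therefore, as $\Lambda\to\infty$,
\begin{equation}\label{eq:limits}
\Lambda^{-3}E(t)\to\cH(A(t)),\qquad\limsup\Lambda^{-3/2}\|u^\Lambda\|_{\L^\infty(0,T;\L^2)}\leq2\|\cR[A,0]\| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (iv)$\Rightarrow$(i)]
Suppose that (iv) holds with constants $c,\nu$ and that $Z$ has no escape field. Fix $T$ with $c\,\e^{-\nu T}\leq\frac14$, and let $\delta\in(0,1)$. Choose a smooth $\tilde a\geq0$ that vanishes near $Z$ and satisfies $\|a-\tilde a\|_\infty\leq\delta$. It satisfies Assumption~\ref{ass} with $d=3$, and we carry out the above construction for $\tilde a$.

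Apply Proposition~\ref{prop:control} with $\varepsilon=\frac12$, and fix a value of $y$ for which $\cH(B(0))<2\cH(B(T))$. Take $W_1=0$, choose $\eta$ small and then $M$ large. The potential $V=MW$ is strictly positive. Apply Lemma~\ref{lem:pump} to $A^M$ with $r=1$, $b_1=V^{1/2}$, any direction $v^1$, and small $\mu$. We obtain a finite profile with arbitrarily small residual, whose energies at $0$ and $T$ are arbitrarily close to those of $B$. By \eqref{eq:limits}, the equation with damping $\tilde a$ has a smooth solution $w$ on $[0,T]$, with an input $\tilde u$, such that
\[
E(0)<4E(T),\qquad\|\tilde u\|_{\L^\infty(0,T;\L^2)}\leq\delta E(T)^{1/2}.
\]
The same function solves \eqref{eq:wave} with the input $u=\tilde u+(a-\tilde a)\dot w$. By \eqref{eq:energy} for the damping $\tilde a$, we have $\|u\|_{\L^q(0,T;\L^2)}\leq C_T\delta E(T)^{1/2}$, where $C_T$ depends only on $T$. Now (iv) gives $E(T)^{1/2}\leq(\frac12+c\,C_T\delta)E(T)^{1/2}$. For small $\delta$ this contradicts $E(T)>0$.
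\end{proof}

\section{Non-uniform decay without inputs}\label{sec:free}

The input served two purposes in the last proof: it absorbed the approximation errors, and it maintained the waves of low frequency. The next two lemmas remove the errors. We then confine the trapped waves to a thin layer, which free waves of low frequency cross only once.

\begin{lemma}\label{lem:stability}
Let $\tilde A$ be a profile indexed by $\cN$, or by a set $\cK$ as above, with $|\omega|\geq\omega_0>0$ on the index set and $\|\tilde A\|\leq R_0$. Let $V$ be smooth and real. There is $C_0$, depending only on $R_0$, $\omega_0$ and $T$, with the following property. If $\|\cR[\tilde A,V]\|\leq1/C_0$, then there is a profile $A$ with the same index set such that
\[
\cR[A,V]=0,\qquad A(0)=\tilde A(0),\qquad\|A-\tilde A\|\leq C_0\|\cR[\tilde A,V]\| .
\]
\end{lemma}

\begin{proof}
Integrate the $k$th equation along the lines of $D_k$. The terms containing $a$ and $V$ give an integrating factor of modulus at most one. Picard iteration and the trilinear bound yield a local solution. As long as $\|A(s)-\tilde A(s)\|\leq1$ on $[0,t]$, it satisfies
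\[
\|A(t)-\tilde A(t)\|\leq\frac1{2\omega_0}\int_0^t9(R_0+1)^2\|A(s)-\tilde A(s)\|+\|\cR[\tilde A,V]\|\d s .
\]
Gronwall's inequality gives existence on $[0,T]$ and the estimate. There are finitely many sectors, so $\sum_k\|A_k(t)\|_\infty$ is bounded. The spatial derivatives of each order solve linear equations whose coefficients and sources involve only lower derivatives. By induction and the integral equations, their suprema over $[0,T]\times\T^3$ are summable in $k$. The time derivatives are read off from the equation.
\end{proof}

\begin{lemma}\label{lem:shadow}
Let \eqref{eq:gevrey} hold. Let $A$ be a profile indexed by $\cK$ such that $\cR[A,0]=0$ and only finitely many $A_k(0)$ are nonzero. Let $S=-S\subset\cN$ be finite and let $\delta>0$. For all large multiples $\Lambda$ of $L$ there is a smooth solution of \eqref{eq:wave} with $u=0$ such that
\[
\Lambda^{-3}E(0)\leq\cH(A(0))+\delta,\qquad\Lambda^{-3}E(T)\geq\cH_S(A(T))-\delta .
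\]
\end{lemma}

\begin{proof}
We look for $w=\Lambda^{1/2}U(t,x,\Lambda x)$, where
\[
U(t,x,\theta)=\sum_{\xi\in\Xi,\ \zeta\in\Z^3}\hat U(t,\xi,\zeta)\,\e^{\iu(\xi\cdot\theta+\zeta\cdot x)}.
\]
This class of functions is closed under triple products and under multiplication by $a$. With the Fourier multiplier $\Omega=(1+|\Lambda\xi+\zeta|^2)^{1/2}$, it suffices to solve
\begin{equation}\label{eq:lifted}
\ddot U+\Omega^2U+a\dot U+\Lambda U^3=0 .
\end{equation}
Put $|U|_\varrho=\sum\e^{\varrho|\zeta|^\gamma}|\hat U|$ and $|U|'_\varrho=\sum|\zeta|^\gamma\e^{\varrho|\zeta|^\gamma}|\hat U|$. Since $|\zeta|^\gamma$ is subadditive, the first norm is submultiplicative and $|U_1U_2|'_\varrho\leq|U_1|'_\varrho|U_2|_\varrho+|U_1|_\varrho|U_2|'_\varrho$. Let $R_0=1+\sup_t\sum_k|A_k(t)|_0$.

\emph{Step 1: an approximate solution.} Let $\eta>0$. Truncate $A$ first to a finite symmetric set of indices containing $S$, and then to finitely many Fourier modes in $x$. Since $\sum_k\|A_k\|_{C^m}<\infty$ for all $m$, we obtain a finite profile $\tilde A$ with
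\[
\sup_t\sum_k|\cR_k[\tilde A,0]|_0\leq\eta,\quad\cH(\tilde A(0))\leq\cH(A(0)),\quad\cH_S(\tilde A(T))\geq\cH_S(A(T))-\eta .
\]
Let $w^\Lambda$ be given by \eqref{eq:WKB} for $\tilde A$, and let $\tilde U$ be the bracket there, with $\Lambda x$ replaced by $\theta$ in $e_k$. As in \eqref{eq:input}, $\tilde U$ solves \eqref{eq:lifted} with a right-hand side $\Lambda\Phi$, where $|\Phi|_0\leq\eta+O(\Lambda^{-1})$. Both $\tilde U$ and $\Phi$ have the form $f_1+af_2$, with trigonometric polynomials $f_1,f_2$ whose spectrum is independent of $\Lambda$ and whose coefficients are uniformly bounded. By \eqref{eq:gevrey}, $|\tilde U|'_{1/2}+|\Phi|'_{1/2}\leq C_\eta$ uniformly in $\Lambda$ and $t$. Because $|\cdot|_\varrho\leq|\cdot|_0+\varrho|\cdot|'_\varrho$, there is $\varrho_0\in(0,\frac12)$ such that, for large $\Lambda$,
\[
|\tilde U|_{\varrho_0}\leq2R_0,\qquad|\Phi|_{\varrho_0}\leq2\eta .
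\]

\emph{Step 2: the error.} Write $U=\tilde U+\Psi$ with $\Psi(0)=\dot\Psi(0)=0$. Set
\[
G=(\tilde U+\Psi)^3-\tilde U^3+\Phi,\qquad\Omega_*=\max(\Omega,\Lambda^{1/2}),\qquad f=\big(|\hat\Psi|^2+\Omega_*^{-2}|\partial_t\hat\Psi|^2\big)^{1/2}.
\]
For each $(\xi,\zeta)$, equation \eqref{eq:lifted} gives
\[
\dot f\leq\frac{\Omega_*^2-\Omega^2}{\Omega_*}f+\frac{|\widehat{a\dot\Psi}|}{\Omega_*}+\frac\Lambda{\Omega_*}|\hat G| .
\]
Recall that $|\xi|\geq1/L$ on $\Xi$. If $|\zeta|\leq\Lambda/(2L)$, then $\Omega_*=\Omega\geq\Lambda/(2L)$ for large $\Lambda$. If $|\zeta|>\Lambda/(2L)$, then both $(\Omega_*^2-\Omega^2)/\Omega_*$ and $\Lambda/\Omega_*$ are at most
\[
\Lambda^{1/2}\leq\epsilon_\Lambda|\zeta|^\gamma,\qquad\text{where }\epsilon_\Lambda=(2L)^\gamma\Lambda^{1/2-\gamma}\to0 .
\]
For the damping term we use $\Omega_*(\xi,\zeta')\leq(1+|\zeta-\zeta'|)\Omega_*(\xi,\zeta)$ and \eqref{eq:gevrey}. Let $\varrho=\varrho_0(1-t/T)$, and put $y_0=\sum\e^{\varrho|\zeta|^\gamma}f$ and $y_1=\sum|\zeta|^\gamma\e^{\varrho|\zeta|^\gamma}f$. Summation gives
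\[
\dot y_0+\frac{\varrho_0}Ty_1\leq Cy_0+2L|G|_\varrho+\epsilon_\Lambda\big(y_1+|G|'_\varrho\big).
\]
As long as $y_0\leq1$, we have $|G|_\varrho\leq Cy_0+2\eta$ and $|G|'_\varrho\leq Cy_1+CC_\eta$. In these inequalities $C$ depends only on $a$ and $R_0$. For large $\Lambda$ the terms with $y_1$ on the right are absorbed on the left, and $\epsilon_\Lambda CC_\eta\leq\eta$. If $\eta$ is small, Gronwall's inequality yields
\begin{equation}\label{eq:error}
y_0\leq C_1\eta<1\quad\text{on }[0,T],
\end{equation}
with $C_1$ independent of $\eta$ and $\Lambda$.

To justify the computation, perform it for the Galerkin approximations of the equation for $\Psi$. For fixed $\Lambda$, this equation is a perturbation of a diagonal isometry group in the norm $\sum f$, and the perturbation is Lipschitz on bounded sets. So it has a local solution, the Galerkin approximations converge to it, and the bound $\sum f\leq C_1\eta$ extends it to $[0,T]$.

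\emph{Step 3: the energies.} The function $w$ solves \eqref{eq:wave} with $u=0$ and has the smooth initial value of $w^\Lambda$. It is the smooth solution, by uniqueness in the space with norm $\sum_n(|\hat w(n)|+(1+|n|)^{-1}|\partial_t\hat w(n)|)$. The bound for $E(0)$ follows from \eqref{eq:limits}.

Let $\Pi$ be the projection onto the frequencies $n\in\Z^3$ with $|n-\Lambda\xi|\leq\Lambda^{1/2}$ for some $k\in S$. By \eqref{eq:error}, the quadratic part of the energy of $\Pi(w-w^\Lambda)$ at time $T$ is at most $C\eta^2\Lambda^3$, with $C$ independent of $\eta$. An element of $S$ shares its spatial part with no other element of $\cK$, since $|\xi|$ is irrational outside $\cN$. Hence the quadratic energy of $\Pi w^\Lambda$ at time $T$ is $\Lambda^3(\cH_S(\tilde A(T))+o(1))$. Since $E(T)$ dominates the quadratic energy of $\Pi w$, the claim follows for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
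The function $a(\cdot,0)$ is smooth and nonnegative, so its gradient vanishes on its zero set. It therefore satisfies Assumption~\ref{ass} with $d=2$. Let $S$, $\kappa$ and $B$ be given by Proposition~\ref{prop:control}. Let $\eta>0$, and take the corresponding $W$.

\emph{Step 1: free waves that carry the potential.} By \eqref{eq:W} we can write $W$ as a finite sum
\[
W=\sum_l\Big(c_l+\real\big(f_l(t,x')\,\e^{\iu(m_l\sigma+n_ly)}\big)\Big)
\]
with integers $m_l>0$ and $n_l$, smooth functions $f_l$, and constants $c_l>\|f_l\|_\infty$. Extend $f_l$ smoothly to $t\in\R$, keeping this inequality. Put $\theta_l=(m_l\kappa,n_l)\in\R^3$. Since $\kappa\neq0$, there is a pair of opposite unit vectors orthogonal to $\theta_l$ whose third components are nonzero and have modulus less than $1/(T+2)$. Let $\chi$ be smooth, equal to one on $[-1,T+1]$ and supported in $(-2,T+2)$. For each vector $v=(v',v_3)$ of the pair, and with $s=x_3/v_3$, define
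\begin{multline*}
b_{l,v}(t,x)=\chi(t-s)\Big[\frac M2\Big(c_l+\real\big(f_l(t-s,x'-sv')\,\e^{\iu M\theta_l\cdot x}\big)\Big)\Big]^{1/2}\\
\times\exp\Big(-\frac12\int_0^sa(x-\tau v)\d\tau\Big).
\end{multline*}
For $t\in[0,T]$ this vanishes unless $|x_3|<1$, so it is smooth on $[0,T]\times\T^3$. The quantities $t-s$, $x-sv$ and $\theta_l\cdot x$ are constant along the lines of $\partial_t+v\cdot\nabla$. Hence
\begin{equation}\label{eq:freepump}
\big(\partial_t+v\cdot\nabla+\tfrac a2\big)b_{l,v}=0 .
\end{equation}

Let $V=\sum_{l,v}b_{l,v}^2$. In the layer $|x_3|\leq\pi/M$ put $y=Mx_3$ and $\sigma=M\kappa\cdot x'$. Then $M\theta_l\cdot x=m_l\sigma+n_ly$, $s=y/(Mv_3)$, and $\chi(t-s)=1$ for large $M$. Expand $f_l$ and the damping factor in powers of $s$. The terms of order $M$ in $V$ add up to $MW$. Among the terms of order one in $b_{l,v}^2$, the only one with nonzero mean in $\sigma$ is
\[
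-\frac{c_l\,y\,a(x',0)}{2v_3},
\]
and it cancels between $v$ and $-v$. Thus, in the layer,
\begin{equation}\label{eq:layer}
V=MW+W_1+O(M^{-1}),
\end{equation}
where $W_1(t,x',y,\sigma)$ is smooth, independent of $M$, and periodic in $\sigma$ with mean zero.

\emph{Step 2: an exact profile with potential.} Take $A^M$ from Proposition~\ref{prop:control} for this $W_1$. Let $\tilde A$ be $A^M$ evaluated at $y=Mx_3$ in the layer, and zero outside. Its wave vectors have $\xi_3=0$, so its residual contains no derivative in $x_3$. In the layer we also have $a(x)=a(x',0)+O(M^{-1})$. Together with \eqref{eq:layer}, this gives
\[
\|\cR[\tilde A,V]\|\leq2\eta,\qquad\|\tilde A\|\leq1+\sum_k\|B_k\|_\infty
\]
for large $M$. For small $\eta$, Lemma~\ref{lem:stability} with $\omega_0=1$ yields a profile $A$ indexed by $\cN$ with $\cR[A,V]=0$, $A(0)=\tilde A(0)$ and $\|A-\tilde A\|\leq C\eta$. Here $C$ is independent of $\eta$ and $M$. Integrating over the layer, we obtain
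\begin{align*}
M\cH(A(0))&=\int\cH(B(0))\d y+O(M^{-1}),\\
M\cH_S(A(T))&\geq\int\cH(B(T))\d y-C\eta-O(M^{-1}).
\end{align*}
By \eqref{eq:Benergy} we can fix first $\eta$ and then $M$ such that
\begin{equation}\label{eq:strict}
\cH_S(A(T))>(1-\varepsilon)\cH(A(0)).
\end{equation}

\emph{Step 3: removal of the potential.} Fix $\mu\in(0,\frac14)$ so small that \eqref{eq:strict} remains true when $\mu^2\|V\|_\infty$ is added to $\cH(A(0))$. Apply Lemma~\ref{lem:pump} to $A$ and the functions $b_{l,v}$. By \eqref{eq:freepump}, the residual $\|\cR[A',0]\|$ can be made arbitrarily small, while the bound for $\|A'\|$ and the lower bound $\mu/2$ for the frequencies stay fixed. Lemma~\ref{lem:stability} therefore gives a profile $A''$, indexed by some $\cK$, with $\cR[A'',0]=0$ and $A''(0)=A'(0)$, which still satisfies \eqref{eq:strict}. Only finitely many $A''_k(0)$ are nonzero. Lemma~\ref{lem:shadow} with small $\delta$ now provides the required solution.
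\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A hexagonal net}

The vectors
\[
h_1=\tfrac{2\pi}3(1,1,0),\qquad h_2=\tfrac{2\pi}3(-2,1,0),\qquad h_3=\tfrac{2\pi}3(1,-2,0)
\]
have sum zero and represent the same point $h\in\T^3$. Let $Z_*\subset\T^3$ be the union of the three segments $\{sh_i\mid0\leq s\leq1\}$. Its lift to the plane $x_3=0$ is a hexagonal net.

\begin{theorem}\label{thm:example}
Let $a\geq0$ satisfy \eqref{eq:gevrey} and vanish exactly on $Z_*$. Then the GCC holds, so the linear part of \eqref{eq:wave} is exponentially stable and \eqref{eq:JL} holds for every $E_0$. Nevertheless, the solutions with $u=0$ satisfy
\[
\sup_{z_0\neq0}\frac{E(T)}{E(0)}=1\qquad\text{for every }T>0 .
\]
In particular, the pair $(c_0,\nu_0)$ in \eqref{eq:JL} cannot be chosen independently of $E_0$, and \eqref{eq:wave} is not exponentially $\L^q$-ISS for any $q$.
\end{theorem}

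\begin{proof}
A geodesic meets a segment that is not parallel to it in at most countably many points. A complete geodesic in $Z_*$ would therefore be the closed geodesic through one of the three segments. But $Z_*$ contains only one third of that geodesic and finitely many further points of it. So the GCC holds.

For every smooth vector field $Y$ on $\T^2=\{x_3=0\}$ we have
\[
\sum_{i=1}^3\int_0^1\langle\nabla Y(sh_i)h_i,h_i\rangle\d s=\sum_{i=1}^3\big(Y(h)-Y(0)\big)\cdot h_i=0 .
\]
Hence $Y$ is not an escape field for $Z_*$. Theorem~\ref{thm:free} shows that the supremum is at least one, and \eqref{eq:energy} shows that it is at most one.
\end{proof}

The same proof applies to every closed zero set that contains $Z_*$ and no complete geodesic, for instance to a small closed neighbourhood of $Z_*$. By \eqref{eq:energy}, the observability inequality $E(0)\leq C\int_0^T\int a\dot w^2$ then fails for some solution with $u=0$, whatever the values of $C$ and $T$.

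\subsection{Damping near three planes}

Suppose that $a>0$ on the three tori $\{x_i=0\}$. Then $Z$ is a compact subset of the open cube $(0,2\pi)^3$, and a cutoff of $Y(x)=x$ is an escape field. By Theorem~\ref{thm:main}, the global estimate \eqref{eq:ISS} holds, although the damped region may have arbitrarily small measure. In the previous example the estimate fails although the damped region has full measure.

\begin{remark}
Our construction uses the exact resonances of plane waves on the flat torus, and we make no claim for curved metrics or for domains with boundary. Two questions on $\T^3$ also remain open. The first is whether uniform decay for $u=0$ alone implies that all of $Z$ has an escape field; Theorem~\ref{thm:free} gives this only for its sections by planes parallel to the coordinate planes. The second is whether the GCC implies ISS with nonlinear comparison functions.
\end{remark}

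\begin{thebibliography}{99}

\bibitem{AA} W.~K. Allard and F.~J. Almgren, Jr. The structure of stationary one dimensional varifolds with positive density. \emph{Invent. Math.}, 34:83--97, 1976.

\bibitem{ABDP} J.~A. Armstrong, N.~Bloembergen, J.~Ducuing, and P.~S. Pershan. Interactions between light waves in a nonlinear dielectric. \emph{Phys. Rev.}, 127:1918--1939, 1962.

\bibitem{BLR} C.~Bardos, G.~Lebeau, and J.~Rauch. Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary. \emph{SIAM J. Control Optim.}, 30:1024--1065, 1992.

\bibitem{BC} A.~V. Bobylev and C.~Cercignani. Discrete velocity models without nonphysical invariants. \emph{J. Stat. Phys.}, 97:677--686, 1999.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao. Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation. \emph{Invent. Math.}, 181:39--113, 2010.

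\bibitem{DLZ} B.~Dehman, G.~Lebeau, and E.~Zuazua. Stabilization and control for the subcritical semilinear wave equation. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 36:525--551, 2003.

\bibitem{FT} C.~Foias and R.~Temam. Gevrey class regularity for the solutions of the Navier--Stokes equations. \emph{J. Funct. Anal.}, 87:359--369, 1989.

\bibitem{HJST} R.~Hosfeld, B.~Jacob, F.~Schwenninger, and M.~Tucsnak. Input-to-state stability for bilinear feedback systems. arXiv:2303.04563, 2023.

\bibitem{JNPS} B.~Jacob, R.~Nabiullin, J.~R. Partington, and F.~L. Schwenninger. Infinite-dimensional input-to-state stability and Orlicz spaces. \emph{SIAM J. Control Optim.}, 56:868--889, 2018.

\bibitem{JMR} J.-L. Joly, G.~M\'etivier, and J.~Rauch. Coherent nonlinear waves and the Wiener algebra. \emph{Ann. Inst. Fourier}, 44:167--196, 1994.

\bibitem{JL} R.~Joly and C.~Laurent. Stabilization for the semilinear wave equation with geometric control condition. \emph{Anal. PDE}, 6:1089--1119, 2013. arXiv:1205.2459.

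\bibitem{KMC} M.~Kafnemer, B.~Mebkhout, and Y.~Chitour. Weak input to state estimates for 2D damped wave equations with localized and non-linear damping. arXiv:2005.06206, 2020.

\bibitem{LL} C.~Laurent and C.~Loyola. Global propagation of analyticity and unique continuation for semilinear waves. arXiv:2407.02866, 2024.

\bibitem{Miller} L.~Miller. Escape function conditions for the observation, control, and stabilization of the wave equation. \emph{SIAM J. Control Optim.}, 41:1554--1566, 2002.

\bibitem{MiPr} A.~Mironchenko and C.~Prieur. Input-to-state stability of infinite-dimensional systems: recent results and open questions. \emph{SIAM Rev.}, 62:529--614, 2020.

\bibitem{Nash} J.~Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.}, 60:383--396, 1954.

\bibitem{RT} J.~Rauch and M.~Taylor. Exponential decay of solutions to hyperbolic equations in bounded domains. \emph{Indiana Univ. Math. J.}, 24:79--86, 1974.

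\bibitem{Sontag} E.~D. Sontag. Smooth stabilization implies coprime factorization. \emph{IEEE Trans. Automat. Control}, 34:435--443, 1989.

\bibitem{Stein} E.~M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem{Yao} P.-F. Yao. On the observability inequalities for exact controllability of wave equations with variable coefficients. \emph{SIAM J. Control Optim.}, 37:1568--1599, 1999.

\bibitem{Zuazua} E.~Zuazua. Exponential decay for the semilinear wave equation with locally distributed damping. \emph{Comm. Partial Differential Equations}, 15:205--235, 1990.

\end{thebibliography}

\end{document}
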